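\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\Ep}[2]{\mathbb{E}_{{#1}}\left[{#2}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Pp}[2]{\mathbb{P}_{{#1}}\left\{{#2}\right\}}
\newcommand{\One}[1]{{\mathbbm{1}}\left\{{#1}\right\}}
\newcommand{\Leb}{\textnormal{Leb}}
\newcommand{\Ch}{\widehat{C}_n}
\newcommand{\Ecal}{\mathcal{E}}

\title{Distribution-free inference for regression: \\ a short proof of the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How short can a confidence interval for a conditional mean be, if it has to be valid for every distribution with a bounded response? Lee and Barber proved that its expected length is at least of order $\min\{M^{1/4}/n^{1/2},1\}$, where $n$ is the sample size and $M$ is the effective support size of the features. We give a short, self-contained proof of their theorem, in full generality and with the same constant. The idea is to reweight the data distribution by a linear function of the residual. This moves the conditional mean by an exactly prescribed amount, and a single second moment calculation shows that the move cannot be detected. The same argument also strengthens the bound: the term $M^{1/4}/n^{1/2}$ is multiplied by the standard deviation of the noise rather than by its variance.
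\end{abstract}

\section{Introduction}

Suppose that we observe $(X_1,Y_1),\dots,(X_n,Y_n)$, sampled independently from an unknown distribution $P$ on $\R^d\times[0,1]$, and wish to learn about the regression function $\mu_P(x)=\Ep{P}{Y\mid X=x}$. When a new feature vector $X_{n+1}$ arrives, we would like to report a set $\Ch(X_{n+1})$ that is likely to contain $\mu_P(X_{n+1})$. Classical constructions do this under a parametric model or a smoothness condition. In {\em distribution-free inference} no such condition is available, and it is natural to ask how much precision must be given up as a result.

The answer depends on the marginal distribution $P_X$ of the features. If no value of $X$ is ever seen twice, then noise in $Y$ cannot be told apart from rapid oscillation of $\mu_P$. Repeated values do help to separate the two, and so the attainable precision is governed by how spread out $P_X$ is.

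\subsection{Our contributions}

We work with the notion of validity used by \citet{lee2021}.

\begin{definition}\label{def:valid}
We call $\Ch$ a distribution-free $(1-\alpha)$-confidence interval for the conditional mean if, for every distribution $P$ on $\R^d\times[0,1]$,
\[\Pp{P^n\times P_X}{\mu_P(X_{n+1})\in\Ch(X_{n+1})}\geq 1-\alpha.\]
\end{definition}

\noindent The subscript indicates that the training sample has distribution $P^n$ and that $X_{n+1}\sim P_X$ is independent of it.\footnote{The set $\Ch(x)\subseteq\R$ need not be an interval. It may also depend on an independent random seed, which is then averaged over in all probabilities and expectations. As usual, $\mathbbm{1}\{y\in\Ch(x)\}$ is assumed to be jointly measurable in the sample, the seed, $x$, and $y$.}

The main result of \citet{lee2021}, restated as Theorem~\ref{thm:LB} below, bounds the expected length of any such $\Ch$ from below, whether $P_X$ is discrete, nonatomic, or mixed. Their strategy is to cut the feature space into cells of small probability, push the conditional mean up or down at random on each cell, show that the sample does not reveal the change, and integrate over the size of the push. We keep this outline, and replace each of the three technical components that they use to carry it out.

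\begin{itemize}
\item {\bf The perturbation.} Lee and Barber split each conditional distribution at its median, prove that the means of the two halves differ by at least twice the variance, and introduce a latent binary label that selects a half. We multiply $P$ by the density
\[1\pm t\cdot\frac{y-\mu_P(x)}{\textnormal{Var}_P(Y\mid X=x)}.\]
By the definition of variance, this moves the conditional mean by exactly $\pm t$. No splitting lemma or latent label is needed.

\item {\bf The comparison of distributions.} They reduce the data to the latent labels and cell indices, condition on the cell counts, bound a Kullback--Leibler divergence for mixtures of binomials, and apply Pinsker's inequality. Our perturbations on different cells are orthogonal in $L_2(P)$, so we can bound the second moment of the likelihood ratio for the whole sample in one display.

\item {\bf The cells.} They set aside the large atoms of $P_X$ and divide the rest using a partition result from \citet[Proposition A.1]{dudley2011}. We use the cubes of a sufficiently fine grid, which handles atoms and nonatomic mass together.
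\end{itemize}

The resulting proof uses no tool beyond the Cauchy--Schwarz inequality and basic measure theory. With no additional work, it gives the stronger bound stated in Theorem~\ref{thm:main}.

\subsection{Additional related work}

For nonatomic features, the impossibility of precise distribution-free inference was established by \citet{vovk2005,barber2020,gupta2020} for a binary response, and by \citet{medarametla2021} for the conditional median. A textbook account is given by \citet[Section 11.4]{angelopoulos2024}. For the bound in terms of the effective support size, the only earlier proof that we know of is that of \citet{lee2021}. Related limits on confidence sets in nonparametric statistics go back to \citet{li1989} and \citet{low1997}.

The tools we use are classical, and our contribution is to combine them into a direct proof. Bounding the second moment of a mixture likelihood ratio by means of two independent sign vectors is Ingster's method \citep{ingster2003}. Second moment bounds for random sign mixtures were applied to uniformity testing by \citet{paninski2008}, and to calibration testing with binary labels by \citet[Section 5]{hu2024}, whose calculation has the same form as our Step~2. Lee and Barber also use a second moment, within a single cell, to prove their divergence bound. A density that is linear in the residual is the usual least favorable submodel for estimating a mean; see, e.g., \citet[Chapter 25]{vandervaart1998}. Finally, writing expected length as an integral of coverage probabilities is due to \citet{ghosh1961} and \citet{pratt1961}.

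\section{Main results: lower bound}

The bound involves two summaries of $P$, both taken from \citet{lee2021}. For $\gamma\in[0,1)$, the {\em effective support size} of the features is
\[M_\gamma(P_X)=\min\left\{|S| \,:\, S\subset\R^d\textnormal{ is finite and }P_X(S)\geq 1-\gamma\right\},\]
with the value $\infty$ if no such set exists. The noise level $\sigma^2_{P,\beta}$ is the $\beta$-quantile of $\textnormal{Var}_P(Y\mid X)$ when $X\sim P_X$. We will only use the facts that
\begin{equation}\label{eqn:quantile}
\Pp{P_X}{\textnormal{Var}_P(Y\mid X)<\sigma^2_{P,\beta}}\leq\beta\quad\textnormal{and}\quad 0\leq\sigma_{P,\beta}\leq 1.
\end{equation}
We write $\Leb$ for Lebesgue measure. Probabilities and expectations without a subscript are computed under $P^n\times P_X$.

\begin{theorem}[{\citealp[Theorem 1]{lee2021}}]\label{thm:LB}
Let $\alpha,\beta>0$ and $\alpha+\beta<\gamma<1$. If $\Ch$ satisfies Definition~\ref{def:valid}, then for every distribution $P$ on $\R^d\times[0,1]$,
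\[\EE{\Leb\big(\Ch(X_{n+1})\big)}\geq\tfrac13\,\sigma^2_{P,\beta}\,(\gamma-\alpha-\beta)^{3/2}\cdot\min\left\{\frac{M_\gamma(P_X)^{1/4}}{n^{1/2}},\,1\right\}.\]
\end{theorem}

This is the original result at full strength.\footnote{The statement in \citet{lee2021} reads ``$P$ on $\R^d\times\R$'', but their definition of $\sigma^2_{P,\beta}$ and their proof both take $Y\in[0,1]$. The restriction is necessary: $\Ch\equiv[0,1]$ satisfies Definition~\ref{def:valid}, while an unrestricted response can have arbitrarily large variance.} We will obtain it from the following inequality, whose complete proof is in Appendices~\ref{app:main} and~\ref{app:lemma}.

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:LB}, write $\delta=\gamma-\alpha-\beta$ and $\sigma=\sigma_{P,\beta}$. Then
\[\EE{\Leb\big(\Ch(X_{n+1})\big)}\geq\frac{\delta}{3}\cdot\min\left\{\sigma\,\delta^{1/4}\,\frac{M_\gamma(P_X)^{1/4}}{n^{1/2}},\ \sigma^2\right\}.\]
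\end{theorem}

\noindent Since $\sigma,\delta\in[0,1]$, both $\sigma\delta^{1/4}$ and $\sigma^2$ are at least $\sigma^2\delta^{1/2}$. Therefore Theorem~\ref{thm:main} implies Theorem~\ref{thm:LB}.

\subsection{Special cases}

Two extreme cases explain why $\sigma$ appears with two different powers in Theorem~\ref{thm:main}. Neither is needed for the proof. In both we fix $\alpha,\beta,\gamma$, and let $Y\sim\textnormal{Bernoulli}(\theta)$ be independent of $X$, with $\theta\leq 1/2$. Thus $\theta/2\leq\sigma^2\leq\theta$.

\paragraph{Constant features}
If $P_X$ is a point mass and $n\sigma^2\geq1$, then the lower bound has order $\sigma/\sqrt n$ in Theorem~\ref{thm:main}, and order $\sigma^2/\sqrt n$ in Theorem~\ref{thm:LB}. The former is attainable. Let $\bar Y$ be the average of the training responses. If $X_1=\dots=X_{n+1}$, report the score-type interval
\[\left\{u\in[0,1] \,:\, (\bar Y-u)^2\leq \frac{u}{\alpha n}\right\},\]
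and otherwise report $[0,1]$. A variable in $[0,1]$ has variance at most its mean, so Chebyshev's inequality, applied conditionally on the features, verifies Definition~\ref{def:valid}. The displayed interval has length at most $\sqrt{4\bar Y/(\alpha n)+1/(\alpha n)^2}$, whose expected value in our example is $\mathcal{O}(\sigma/\sqrt n)$.

\paragraph{Nonatomic features}
If $P_X$ has no atoms, then $M_\gamma(P_X)=\infty$, and Theorem~\ref{thm:main} gives the bound $\delta\sigma^2/3$ for every $n$. For $\theta\leq\alpha<1/2$, the lower and upper bounds of \citet{barber2020} show that the best possible expected length tends to $\theta/(2\alpha)$ as $n\to\infty$. (That work requires validity only for binary responses, but as Lee and Barber note, randomized rounding of the $Y_i$ extends validity to $[0,1]$.) In this case, then, $\sigma^2$ is the correct order.

\subsection{What if $P_X$ is known?}

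The proof applies the coverage guarantee only to distributions that have marginal $P_X$ and have density at most $2$ with respect to $P$. Consequently, like the original theorem, Theorem~\ref{thm:main} continues to hold for methods that are given $P_X$ and need only be valid for that marginal. When $Y$ is binary under $P$, it also holds for methods that need only be valid for binary responses.

\section{Discussion}

Each of the two terms in Theorem~\ref{thm:main} corresponds to one constraint on the size $t$ of the shift in the conditional mean. The condition $t\leq\sigma^2$ keeps the perturbed density nonnegative. The condition $n^2t^4/(\sigma^4M)\leq\delta$, where $M$ is the effective support size, keeps the perturbation hidden in a sample of size $n$. For every $t$ that meets both conditions, a valid confidence set must contain one of the points $\mu_P(X_{n+1})\pm t$ with probability at least $\delta/3$, and the bound on length follows by integration.

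We have addressed only the lower bound. \citet[Theorems 2 and 3]{lee2021} also construct an interval that attains the rate $M^{1/4}/n^{1/2}$ for nearly uniform features, given good initial guesses for the support and for $\mu_P$. It would be interesting to know whether a variance-adaptive version of their construction matches the dependence on $\sigma$ in Theorem~\ref{thm:main} throughout the range between our two special cases. We make no claim that the dependence on $\delta$ is optimal.

\begin{thebibliography}{99}

\bibitem[Angelopoulos et~al.(2024)]{angelopoulos2024}
A.~N. Angelopoulos, R.~F. Barber, and S.~Bates.
\newblock Theoretical foundations of conformal prediction.
\newblock arXiv:2411.11824, 2024.

\bibitem[Barber(2020)]{barber2020}
R.~F. Barber.
\newblock Is distribution-free inference possible for binary regression?
\newblock {\em Electronic Journal of Statistics}, 14:3487--3524, 2020.

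\bibitem[Dudley and Norvai\v{s}a(2011)]{dudley2011}
R.~M. Dudley and R.~Norvai\v{s}a.
\newblock {\em Concrete Functional Calculus}.
\newblock Springer, 2011.

\bibitem[Ghosh(1961)]{ghosh1961}
J.~K. Ghosh.
\newblock On the relation among shortest confidence intervals of different types.
\newblock {\em Calcutta Statistical Association Bulletin}, 10:147--152, 1961.

\bibitem[Gupta et~al.(2020)]{gupta2020}
C.~Gupta, A.~Podkopaev, and A.~Ramdas.
\newblock Distribution-free binary classification: prediction sets, confidence intervals and calibration.
\newblock In {\em Advances in Neural Information Processing Systems}, volume~33, 2020.

\bibitem[Hu et~al.(2024)]{hu2024}
L.~Hu, A.~Jambulapati, K.~Tian, and C.~Yang.
\newblock Testing calibration in nearly-linear time.
\newblock arXiv:2402.13187, 2024.

\bibitem[Ingster and Suslina(2003)]{ingster2003}
Yu.~I. Ingster and I.~A. Suslina.
\newblock {\em Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
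\newblock Springer, 2003.

\bibitem[Lee and Barber(2021)]{lee2021}
Y.~Lee and R.~F. Barber.
\newblock Distribution-free inference for regression: discrete, continuous, and in between.
\newblock In {\em Advances in Neural Information Processing Systems}, volume~34, 2021. arXiv:2105.14075.

\bibitem[Li(1989)]{li1989}
K.-C. Li.
\newblock Honest confidence regions for nonparametric regression.
\newblock {\em The Annals of Statistics}, 17(3):1001--1008, 1989.

\bibitem[Low(1997)]{low1997}
M.~G. Low.
\newblock On nonparametric confidence intervals.
\newblock {\em The Annals of Statistics}, 25(6):2547--2554, 1997.

\bibitem[Medarametla and Cand\`es(2021)]{medarametla2021}
D.~Medarametla and E.~Cand\`es.
\newblock Distribution-free conditional median inference.
\newblock {\em Electronic Journal of Statistics}, 15:4625--4658, 2021.

\bibitem[Paninski(2008)]{paninski2008}
L.~Paninski.
\newblock A coincidence-based test for uniformity given very sparsely sampled discrete data.
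\newblock {\em IEEE Transactions on Information Theory}, 54(10):4750--4755, 2008.

\bibitem[Pratt(1961)]{pratt1961}
J.~W. Pratt.
\newblock Length of confidence intervals.
\newblock {\em Journal of the American Statistical Association}, 56:549--567, 1961.

\bibitem[van~der Vaart(1998)]{vandervaart1998}
A.~W. van~der Vaart.
\newblock {\em Asymptotic Statistics}.
\newblock Cambridge University Press, 1998.

\bibitem[Vovk et~al.(2005)]{vovk2005}
V.~Vovk, A.~Gammerman, and G.~Shafer.
\newblock {\em Algorithmic Learning in a Random World}.
\newblock Springer, 2005.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The effective support size enters through one elementary fact, proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:cubes}
For any integer $M$ with $1\leq M\leq M_\gamma(P_X)$, there are finitely many disjoint cubes in $\R^d$, each with $P_X$-probability at most $1/M$, whose union has $P_X$-probability at least $\gamma$.
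\end{lemma}

We may assume that $\sigma>0$. Write $\mu=\mu_P$ and $v(x)=\textnormal{Var}_P(Y\mid X=x)$. Fix an integer $M$ as in the lemma, and set
\[t_0=\min\left\{\sigma\,(\delta M/n^2)^{1/4},\ \sigma^2\right\}.\]
It suffices to show that the expected length is at least $\delta t_0/3$. We can then take $M=M_\gamma(P_X)$ if this is finite, and let $M\to\infty$ otherwise.

From each cube given by Lemma~\ref{lem:cubes}, delete the points with $v(x)<\sigma^2$. Call the resulting sets $B_1,\dots,B_K$, and let $p_m=P_X(B_m)$. By~\eqref{eqn:quantile},
\begin{equation}\label{eqn:cells}
\sum_m p_m\geq\gamma-\beta=\alpha+\delta,\qquad\textnormal{while}\qquad\sum_m p_m^2\leq\max_m p_m\leq\frac1M.
\end{equation}

\paragraph{Step 1: shift the conditional mean.}
Fix $t\in[0,t_0]$. For $a\in\{\pm1\}^K$, define
\[f_a=1+t\sum_{m}a_mr_m,\qquad\textnormal{where}\qquad r_m(x,y)=\begin{cases}\big(y-\mu(x)\big)/v(x),&x\in B_m,\\ 0,&x\notin B_m.\end{cases}\]
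The functions $r_m$ have disjoint supports and satisfy $t|r_m|\leq t/\sigma^2\leq1$, so $0\leq f_a\leq2$. Moreover,
\[\Ep{P}{r_m(X,Y)\mid X}=0\qquad\textnormal{and}\qquad\Ep{P}{Y\,r_m(X,Y)\mid X}=\One{X\in B_m}.\]
Hence $\mathsf{d}P_a=f_a\,\mathsf{d}P$ defines a distribution on $\R^d\times[0,1]$ with marginal $P_X$, whose conditional mean on $B_m$ is $\mu+ta_m$. Now consider the event
\[\Ecal_t=\left\{\Ch(X_{n+1})\textnormal{ contains }\mu(X_{n+1})+t\textnormal{ or }\mu(X_{n+1})-t\right\},\]
which does not depend on $a$. It occurs whenever $X_{n+1}\in\bigcup_mB_m$ and $\mu_{P_a}(X_{n+1})\in\Ch(X_{n+1})$. By Definition~\ref{def:valid} and~\eqref{eqn:cells}, its probability under $P_a^n\times P_X$ is therefore at least $\sum_mp_m-\alpha\geq\delta$. Averaging over $a$ gives
\begin{equation}\label{eqn:cover}
\EE{L\cdot\mathbbm{1}_{\Ecal_t}}\geq\delta,\qquad\textnormal{where}\qquad L=2^{-K}\sum_{a}\prod_{i=1}^nf_a(X_i,Y_i).
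\end{equation}

\paragraph{Step 2: bound the second moment.}
Let
\[w_m=\Ep{P}{r_m^2}=\int_{B_m}\frac{\mathsf{d}P_X}{v}\leq \frac{p_m}{\sigma^2}.\]
Since the $r_m$ have mean zero and disjoint supports, $\Ep{P}{f_af_{a'}}=1+t^2\sum_ma_ma'_mw_m$. This quantity is nonnegative because $f_a,f_{a'}\geq0$. Let $A,A'$ be independent and uniform on $\{\pm1\}^K$. Expanding $L^2$, and using $1+u\leq e^u$ and $\cosh u\leq e^{u^2/2}$, we obtain
\begin{align*}
\EE{L^2}&=\Ep{A,A'}{\Big(1+t^2\sum_mA_mA'_mw_m\Big)^n}
\leq\Ep{A,A'}{\exp\Big(nt^2\sum_mA_mA'_mw_m\Big)}\\
&=\prod_m\cosh(nt^2w_m)
\leq\exp\Big(\frac{n^2t^4}{2\sigma^4}\sum_mp_m^2\Big)
\leq e^{\delta/2}\leq1+\delta.
\end{align*}
The last two steps use~\eqref{eqn:cells}, $t\leq t_0$, and $0<\delta<1$. As $\EE{L}=1$, it follows that $\EE{(L-1)^2}\leq\delta$.

\paragraph{Step 3: integrate over the shift.}
By~\eqref{eqn:cover} and the Cauchy--Schwarz inequality,
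\[\delta\leq\PP{\Ecal_t}+\EE{(L-1)\cdot\mathbbm{1}_{\Ecal_t}}\leq\PP{\Ecal_t}+\sqrt{\delta\cdot\PP{\Ecal_t}}.\]
Since $\frac13+\frac1{\sqrt3}<1$, this forces $\PP{\Ecal_t}\geq\delta/3$, for every $t\in[0,t_0]$. Finally, measuring length outward from $\mu(X_{n+1})$ in both directions shows that $\Leb(\Ch(X_{n+1}))\geq\int_0^{t_0}\mathbbm{1}_{\Ecal_t}\,\mathsf{d}t$. By Fubini's theorem,
\[\EE{\Leb\big(\Ch(X_{n+1})\big)}\geq\int_0^{t_0}\PP{\Ecal_t}\,\mathsf{d}t\geq\frac{\delta t_0}{3},\]
as required. \qed

\section{Proof of Lemma~\ref{lem:cubes}}\label{app:lemma}

For each $k\geq0$, the dyadic cubes $2^{-k}\big(z+[0,1)^d\big)$, $z\in\mathbb{Z}^d$, partition $\R^d$. Fewer than $M$ of them have probability greater than $1/M$; let $U_k$ be the union of these. The partitions are nested, so $U_0\supseteq U_1\supseteq\cdots$. Any $M$ distinct points lie in $M$ distinct cubes once $k$ is large, and so $\bigcap_kU_k$ has fewer than $M$ points. Since $M\leq M_\gamma(P_X)$, this means that
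\[\lim_{k\to\infty}P_X(U_k)=P_X\Big(\bigcap_kU_k\Big)<1-\gamma.\]
Choose $k$ with $P_X(U_k)<1-\gamma$. The cubes of side $2^{-k}$ outside $U_k$ each have probability at most $1/M$, and their probabilities sum to more than $\gamma$. Finitely many of them therefore have total probability at least $\gamma$. \qed

\end{document}
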